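\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\DR}{\mathsf{DR}}
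\newcommand{\ev}{\mathsf{ev}}
\newcommand{\AKSZ}{\mathsf{AKSZ}}
\newcommand{\BSO}{\mathsf{BSO}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\newcommand{\BD}{\mathbb{BD}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{~\hfill$\Diamond$}

\begin{document}

\title{Quantization of Betti Mapping Stacks with Oriented Source}
\author{Claude}
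\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize Betti mapping stacks with shifted Poisson target without framing the source. An oriented source admits quantizations for all targets exactly when an Euler class vanishes. The quantizations are Beilinson--Drinfeld algebras, and computing their semiclassical bracket proves a conjecture of Francis--Gwilliam--Kaipa.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the oriented manifolds $M$ of dimension at most $n+1$ for which the Betti mapping stack $X^M$ can be quantized for every $n$-shifted Poisson target $X$, where $n\geq 1$. The quantization is given by factorization homology. This strengthens both the hypothesis and the conclusion of the main theorem of Francis--Gwilliam--Kaipa~\cite{FGK}, which we recall first.

Let $X$ be a derived Artin stack, locally of finite presentation over a field $\Bbbk$ of characteristic~$0$. Formal localization~\cite{CPTVV} replaces $X$ by a presheaf $\cP_X$ of graded mixed algebras on $X_{\DR}$, its \emph{mixed principal parts}. An $n$-shifted Poisson structure $\pi$ on $X$ is a $\PP_{n+1}$-algebra structure on $\cP_X$. For a $d$-manifold $M$, pulling back along evaluation maps gives a local system $\cA_X$ on $M$, and \cite{FGK} prove that
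\[\cP_{X^M}\simeq\int_M\cA_X~.\]
Put $m=n+1-d\geq 0$. From a framing of $M\times\RR^m$ and the formality of $\EE_{n+1}$, they obtain $\EE_m$-deformations of $\cP_{X^M}$ and of $\Gamma(X^M,\cO_{X^M})$ (\cite{FGK} Theorem~1.6 and Section~7).

An $\EE_m$-deformation is less than a quantization of a Poisson structure: for $m=0$ it deforms only a pointed complex. The stronger notion uses the Beilinson--Drinfeld operad $\BD_m$, which is $\PP_m$ at $\hbar=0$ and $\EE_m$ at $\hbar=1$. A \emph{$\BD_m$-quantization} of an $(m-1)$-shifted Poisson stack $Y$ is a lift of the $\PP_m$-algebra $\cP_Y$ to a $\BD_m$-algebra. We will see that an orientation of $M$ makes $\int_M\cA_X$ into a $\PP_m$-algebra, and so defines an $(n-d)$-shifted Poisson structure $\pi_M$ on $X^M$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq1$, and let $M$ be an oriented $d$-manifold of finite homotopy type with $1\leq d\leq n+1$. The following are equivalent.
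\begin{enumerate}
\item Either $d\leq n$, or every closed component of $M$ has Euler characteristic zero.
\item For every $n$-shifted Poisson stack $(X,\pi)$, the stack $(X^M,\pi_M)$ admits a $\BD_{n+1-d}$-quantization.
\end{enumerate}
When these hold, there is a quantization of the form $\int_M\cA_X^{\pi,\hbar}$ for a deformation $\cA_X^{\pi,\hbar}$ of $\cA_X$, and
\[Z^\hbar_\pi(M):=\Gamma\Bigl(X^M_{\DR},\Bigl|\int_M\cA_X^{\pi,\hbar}\Bigr|\Bigr)\]
is a $\BD_{n+1-d}$-algebra over $\Bbbk[\![\hbar]\!]$ quantizing $\Gamma(X^M,\cO_{X^M})$. Given a framing of $M\times\RR^{n+1-d}$, these can be chosen to lift the $\EE_{n+1-d}$-deformations of~\cite{FGK}.
\end{theorem}

Condition (1) is automatic when $d$ is odd. For closed oriented $M$, Tomi\'c~\cite{Tom2} constructs an $(n-d)$-shifted Poisson structure $\pi_{\AKSZ}$ on $X^M$ by transgressing a Lagrangian thickening of $X$. Conjecture~7.7 of \cite{FGK} says that their deformation is a deformation quantization of $\pi_{\AKSZ}$.

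\begin{theorem}\label{conjecture}
For $M$ closed and oriented, $\pi_M$ and $\pi_{\AKSZ}$ have homotopic bivectors
\[\LL_{X^M}\otimes\LL_{X^M}\longrightarrow\cO_{X^M}[d-n]~.\]
They therefore induce homotopic brackets on $\cP_{X^M}$ and on $\Gamma(X^M,\cO_{X^M})$, and \cite{FGK} Conjecture~7.7 holds.
\end{theorem}

\begin{remark}
Deformation quantization is defined in \cite{FGK} Definition~3.5 by an equality of brackets on cohomology, so Theorem~\ref{conjecture} gives more than the conjecture asks. We do not prove the stronger statement that $\pi_M$ and $\pi_{\AKSZ}$ agree together with all their higher homotopies. The quantization in Theorem~\ref{main} is homotopy coherent with respect to $\pi_M$. The obstruction depends only on the bivector, so it applies to both structures.
\fin\end{remark}

Both proofs rest on an additivity theorem, of the kind asked for in \cite{FGK} Remark~3.16.

\begin{theorem}\label{introadd}
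For $d\geq1$ and $m\geq0$, Dunn additivity lifts to an equivalence
\[\Alg_{\EE_d}\bigl(\Alg_{\BD_m}\bigr)\simeq\Alg_{\BD_{d+m}}~.\]
\end{theorem}

Besides producing the $\BD_m$-structure, an equivariant form of this theorem removes the framing. It implies that the chains on the bundle of little disks operads of $TM\oplus\RR^m$ form a constant family as soon as the Euler class vanishes.

\begin{remark}
For closed $M$, some existence results follow from general theorems applied to $\pi_{\AKSZ}$. If $d\leq n-1$, it can be quantized by formality~\cite{CPTVV}. If $d=n$, it has a curved quantization by Pridham~\cite{Pri2}; ours are uncurved. If $d=n+1$ and $\pi$ is nondegenerate, Pridham~\cite{Pri1} quantizes square roots of the dualizing line, and Naef--Safronov~\cite{NS} construct volume forms on mapping stacks. There is no general existence theorem for $(-1)$-shifted Poisson structures; see~\cite{BPX}. Johnson-Freyd~\cite{JF} studies Poisson AKSZ theories by properadic methods, and Markarian~\cite{Mar} treats linear symplectic targets by factorization homology. Our obstruction is an algebraic form, in all even dimensions, of the anomaly of the B-model computed by Li--Li~\cite{LL}.
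\fin\end{remark}

\begin{remark}
Additivity at $\hbar=0$ is due to Safronov~\cite{Saf} and, in unpublished work, Rozenblyum. A Beilinson--Drinfeld version has also been attributed to Rozenblyum. We know of no written proof, and it appears as Conjecture~4.6 of~\cite{CC}, together with a compatibility with Safronov's functor that we do not address. Our use of enveloping algebras follows ideas in \cite{Saf} and~\cite{Knu}. Over $\RR$ and in positive arities, the constancy statement above follows from the computation of the $\mathsf{SO}(N)$-action on $\EE_N$ by Khoroshkin--Willwacher~\cite{KW}. We prove it for unital operads over any $\Bbbk$, using the idea of Boavida de Brito--Horel~\cite{BH} of reducing formality to dimension two by additivity.
\fin\end{remark}

\subsection{Overview of the paper}
\begin{itemize}
\item In {\bf Section~\ref{sec.formal}}, we state the results we use about principal parts, and compute the bivector of $\pi_{\AKSZ}$.
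\item In {\bf Section~\ref{sec.bd}}, we prove the additivity theorem.
\item In {\bf Section~\ref{sec.families}}, we trivialize families of little disks operads.
\item In {\bf Section~\ref{sec.quant}}, we construct $\pi_M$ and its quantization.
\item In {\bf Section~\ref{sec.classical}}, we compute the bivector of $\pi_M$ and prove Theorem~\ref{conjecture}.
\item In {\bf Section~\ref{sec.euler}}, we exhibit the obstruction, completing the proof of Theorem~\ref{main}.
\end{itemize}

\subsection{Conventions}
\begin{itemize}
\item Categories are $(\infty,1)$-categories. Chains $\sC_*$ have coefficients in $\Bbbk$. Degrees are cohomological unless called homological.
\item A \emph{tensor category} is a presentably symmetric monoidal stable $\Bbbk$-linear category. A \emph{tensor functor} is linear over the base, symmetric monoidal, and preserves colimits.
\item Symmetric sequences in a tensor category $\cB$ form the free $\cB$-linear tensor category on one object. They are thus identified with its tensor endofunctors, and an operad is an algebra for composition; see \cite{BCN} Section~3. All operads except the Lie operads are unital.
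\item An operad $\cO$, viewed as an $\cO$-algebra in right $\cO$-modules, is the universal $\cO$-algebra. Hence constructions given by strict natural formulas on free algebras make sense for algebras in any tensor category, and commute with tensor functors.
\item $X$ and $Y$ are derived Artin stacks, locally of finite presentation over $\Bbbk$, and $\pi$ is an $n$-shifted Poisson structure on $X$ with $n\geq1$.
\item $M$ is an oriented smooth $d$-manifold without boundary, of finite homotopy type, with $1\leq d\leq n+1$. We put $N=n+1$, $m=N-d$, and $\xi=TM\oplus\RR^m$. Condition~(1) of Theorem~\ref{main} says that $e(\xi)=0$ in $H^N(M;\QQ)$.
\item The symbol $\pm$ is a Koszul sign or a sign depending only on $d$ and $n$. There are two conventions for orienting $\xi$ from $M$, and exchanging them negates the bracket. We use the one for which the signs in Lemma~\ref{aksz} and Proposition~\ref{bivector} agree.
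\end{itemize}

\section{Formal Localization}\label{sec.formal}

Let $\cV_Y$ be the tensor category of presheaves of graded mixed modules over the crystalline structure sheaf $\cD_{Y_{\DR}}$. Principal parts $\cP_Y$ form a commutative algebra in $\cV_Y$. We write $|-|$ for realization.

Let $\PP_k$ be the Poisson operad, with product of weight $0$ and bracket of degree $1-k$ and weight $-2$. The \emph{bivector} of a $\PP_k$-algebra $C$ is the pairing
\[\beta_C\colon\LL_C\otimes_C\LL_C\longrightarrow C[1-k]\]
whose composite with the universal derivation in each variable is the bracket. We suppress weight twists from the notation.

\begin{theorem}[\cite{CPTVV} Sections 2 and 3.1, \cite{Tom2} Proposition 3.8]\label{formloc}\leavevmode
\begin{enumerate}
\item $\cP_Y$ has nonnegative weights, and $\Gamma(Y_{\DR},|\cP_Y|)\simeq\Gamma(Y,\cO_Y)$. Its value at a $\Bbbk$-point $y$ is the graded mixed Chevalley--Eilenberg complex of the Lie algebra $\TT_{Y,y}[-1]$, with $\Sym^k\LL_{Y,y}$ in weight $k$.
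\item There is a fully faithful symmetric monoidal functor from $\Perf(Y)$ to $\cP_Y$-modules, natural in $Y$, which sends $\LL_Y$ to $\LL_{\cP_Y}$ up to a weight twist.
\item The space of $s$-shifted Poisson structures on $Y$ is equivalent to the space of lifts of $\cP_Y$ to a $\PP_{s+1}$-algebra in $\cV_Y$. The bivector $\LL_Y\otimes\LL_Y\to\cO_Y[-s]$ of a Poisson structure corresponds to $\beta_{\cP_Y}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{FGK} Sections 4.3 and 6]\label{fgk}
Let $\cA_X$ be the local system $x\mapsto\ev_x^*\cP_X$ of commutative algebras in $\cV_{X^M}$. There are natural equivalences of commutative algebras
\[\int_M\cA_X\simeq\colim_{x\in M}\ev_x^*\cP_X\simeq\cP_{X^M}~.\]
\end{theorem}

\begin{definition}
Let $L$ be a local system on $M$ with values in a tensor category. Its \emph{intersection product} is the composite
\[\sC_*(M;L)^{\otimes2}\longrightarrow\sC_*(M^2,M^2\smallsetminus M;L\boxtimes L)\simeq\sC_*(M;L\otimes L)[d]~,\]
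which is Poincar\'e dual to the cup product on compactly supported cochains. Given $\beta\colon L\otimes L\to\one[k]$, we compose with $\beta$ and with $\sC_*(M)\to\Bbbk$ to obtain
\[\textstyle\int_M\beta\colon\sC_*(M;L)^{\otimes2}\longrightarrow\one[k+d]~.\]
\end{definition}

We recall the definition of $\pi_{\AKSZ}$. By \cite{Tom1,Tom2}, $n$-shifted Poisson structures on $X$ are equivalent to $(n+1)$-shifted Lagrangian thickenings $f\colon X\to X'$. The Lagrangian structure gives $\TT_f\simeq\LL_X[n]$, and under this equivalence the map $\TT_f\to\TT_X$ is adjoint to the bivector $\beta_\pi$ (see \cite{Tom1} Section~1.2). For closed $M$, pulling back forms along evaluation and integrating over $M$ makes $f^M$ Lagrangian. Its formal completion is the thickening that defines $\pi_{\AKSZ}$.

\begin{lemma}\label{aksz}
Under $\LL_{X^M}\simeq\sC_*(M;\ev^*\LL_X)$, the bivector of $\pi_{\AKSZ}$ is $\pm\int_M\ev^*\beta_\pi$.
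\end{lemma}
\begin{proof}
Formal completion does not change tangent complexes. The map $\TT_{f^M}\to\TT_{X^M}$ is obtained by applying $\sC^*(M;\ev^*-)$ to the adjoint $\LL_X[n]\to\TT_X$ of $\beta_\pi$. The transgressed Lagrangian structure pairs $\TT_{f^M}$ with $\TT_{X^M}$ by cup product, evaluation, and integration. The equivalence $\TT_{f^M}\simeq\LL_{X^M}[n-d]$ is therefore Poincar\'e duality. The resulting map $\LL_{X^M}[n-d]\to\TT_{X^M}$ is adjoint to $\pm\int_M\ev^*\beta_\pi$.
\end{proof}

\section{Beilinson--Drinfeld Algebras}\label{sec.bd}

In this section $d\geq1$ and $m\geq0$ are arbitrary, and $N=d+m$.

\subsection{Pure Operads}

Let $\Gr$ be the category of complexes graded by even weights. Let $\Fil$ be the category of $\Bbbk[\hbar]$-modules in $\Gr$, where $\hbar$ has weight $2$ and degree $0$. (This graded algebra is written $\Bbbk[\![\hbar]\!]$ in \cite{FGK}.) We have tensor functors $(-)|_{\hbar=0}\colon\Fil\to\Gr$ and $(-)|_{\hbar=1}\colon\Fil\to\Mod_\Bbbk$.

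\begin{definition}
For $j\geq0$, let $G_j\in\Fil$ be free on one generator of weight $-2j$ and homological degree $j(N-1)$. An object is \emph{$N$-pure} if it is a direct sum of copies of the $G_j$. An operad is $N$-pure if it is so in each arity.
\end{definition}

\begin{lemma}\label{pure}
Let $N\geq2$.
\begin{enumerate}
\item Setting $\hbar=1$ is a symmetric monoidal equivalence from $N$-pure objects to complexes with homology in homological degrees $j(N-1)$, $j\geq0$. It induces an equivalence on the corresponding categories of operads and of Hopf operads.
\item Mapping spaces between the reductions $F|_{\hbar=0}$ of $N$-pure objects are discrete, and likewise for operads. There is a natural symmetric monoidal identification $F|_{\hbar=0}\simeq H_*(F|_{\hbar=1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $G_j$ are compact, $G_j\otimes G_k\simeq G_{j+k}$, and the mapping complexes are
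\begin{equation}\label{homs}
\mathsf{Hom}(G_j,G_k)\simeq\begin{cases}\Bbbk[(k-j)(N-1)]&k\geq j~,\\0&k<j~.\end{cases}
\end{equation}
At $\hbar=1$ the first formula holds for all $j$ and $k$. The new terms have negative homological degree, so the mapping spaces are unchanged. This proves (1) for objects. It follows that pure objects are closed under retracts, hence under coinvariants of finite groups. Pure symmetric sequences are therefore closed under composition, which gives (1) for operads. For (2), both reduction and homology retain exactly the terms of \eqref{homs} with $j=k$.
\end{proof}

For a real vector space $W$, let $\EE_W$ be the operad of little disks in $W$.

\begin{definition}
For $\dim W=N\geq2$, let $\BD_W$ be the $N$-pure operad with $\BD_W|_{\hbar=1}\simeq\sC_*(\EE_W)$, and put $\BD_N=\BD_{\RR^N}$. Let $\BD_1\subset\Ass[\hbar^{\pm1}]$ be generated over $\Bbbk[\hbar]$ by $\Ass$ and $\{-,-\}=\hbar^{-1}[-,-]$. Let $\BD_0$ be $\PP_0[\hbar]$ with the differential sending the product to $\hbar\{-,-\}$.
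\end{definition}

Thus $\BD_N$ is the usual Rees construction on the Postnikov filtration of $\sC_*(\EE_N)$. An orientation of $W$ identifies $\BD_W|_{\hbar=0}\simeq H_*(\EE_W)$ with $\PP_N$, the bracket being the fundamental class of $\EE_W(2)\simeq S^{N-1}$.

Each $\BD_m$ is a Hopf operad with reduction $\PP_m$, so its algebras form a symmetric monoidal category under the tensor product of underlying objects. The inclusion of the weight zero part gives a map of Hopf operads
\begin{equation}\label{EtoBD}
\sC_*(\EE_m)[\hbar]\longrightarrow\BD_m~.
\end{equation}
It is an equivalence at $\hbar=1$, and at $\hbar=0$ it is $\sC_*(\EE_m)\to\Com\to\PP_m$. For $m\geq1$ it sends the fundamental class of $S^{m-1}$ to $\hbar\{-,-\}$.

For $m\geq2$, the unital Hopf operad $\sC_*(\EE_m)$ is formal over $\QQ$ (Tamarkin, Kontsevich; see \cite{Fre,FW} for this form). By Lemma~\ref{pure}, we may fix an equivalence of Hopf operads
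\begin{equation}\label{formality}
\BD_m\simeq\PP_m[\hbar]\qquad(m\geq2)
\end{equation}
reducing to the identity. So every $\BD_m$ has a strict model.

\subsection{Additivity}

Let $\cV$ be a $\Fil$-linear tensor category, and let $V$ be a real vector space of dimension $d$. Let $\Lie_k\subset\PP_k$ be the suboperad generated by the bracket. A $\Lie_k$-structure on $A$ is a Lie structure on a weight twist of $A[k-1]$. We give Lie algebras their cartesian symmetric monoidal structure. The next lemma is standard; see \cite{GR} Chapter~6.

\begin{lemma}\label{loops}
The loop functor $\Omega^V\colon\Alg_{\Lie}(\cV)\to\Alg_{\EE_V}(\Alg_{\Lie}(\cV))$ is an equivalence. Hence an orientation of $V$ gives an equivalence over $\cV$
\[\Alg_{\Lie_N}(\cV)\simeq\Alg_{\EE_V}\bigl(\Alg_{\Lie_m}(\cV)\bigr)~.\]
\end{lemma}
\begin{proof}
By Dunn additivity (\cite{HA} Theorem~5.1.2.2) we may take $d=1$. The left adjoint of $\Omega$ is the bar construction. The forgetful functor to $\cV$ is conservative and preserves limits and geometric realizations, so we may test the unit and counit in $\cV$. There they are equivalences by stability. An orientation identifies the underlying object of $\Omega^V\fg$ with $\fg[-d]$.
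\end{proof}

\begin{lemma}\label{envelope}
The forgetful functor $G\colon\Alg_{\BD_m}(\cV)\to\Alg_{\Lie_m}(\cV)$ has a symmetric monoidal left adjoint $U$. The object $U(\fg)$ has a natural exhaustive increasing filtration with graded pieces $\Sym^k(\fg)$, $k\geq0$.
\end{lemma}
\begin{proof}
On strict models, $U(\fg)$ is
\begin{itemize}
\item $\Sym(\fg)$ with its linear Poisson bracket, for $m\geq2$;
\item the tensor algebra modulo $[a,b]=\hbar\{a,b\}$, for $m=1$;
\item $\Sym(\fg)$ with $\hbar$ times the Chevalley--Eilenberg boundary added to the differential, for $m=0$ (compare \cite{GH}).
\end{itemize}
The filtration is by word length, and for $m=1$ its graded pieces are given by the Poincar\'e--Birkhoff--Witt theorem. The filtration shows that these formulas compute the derived functor on flat objects. Since the bracket kills the unit, $(a,b)\mapsto a\otimes1+1\otimes b$ makes $G$ lax symmetric monoidal. The adjoint map $U(\fg\times\mathfrak h)\to U(\fg)\otimes U(\mathfrak h)$ is an equivalence on graded pieces, and $U(0)=\one$. These formulas apply to the universal algebras, and hence in every $\cV$.
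\end{proof}

\begin{prop}\label{operadQ}
There is an $N$-pure operad $\cQ_V$ with an equivalence over $\cV$
\[\Alg_{\EE_V}\bigl(\Alg_{\BD_m}(\cV)\bigr)\simeq\Alg_{\cQ_V}(\cV)~,\]
natural in $\cV$ and in $V\in\mathsf{BO}(d)$.
\end{prop}
\begin{proof}
The forgetful functor from the left side to $\cV$ is conservative and preserves sifted colimits (\cite{HA} Section~3.2.3). Since $U$ is symmetric monoidal, the adjunction $U\dashv G$ passes to $\EE_V$-algebras. By Lemma~\ref{loops}, the forgetful functor then has a left adjoint, and is monadic. After choosing an orientation, its monad has underlying functor
\[E\longmapsto U\bigl(\Lie_N(E)\bigr)~,\]
where the free algebra $\Lie_N(E)$ is regarded as an $\EE_V$-algebra in $\Lie_m$-algebras.

This left adjoint commutes with tensor functors. So these monads assemble to a monad on the forgetful $2$-functor from $\Fil$-linear tensor categories to categories. That $2$-functor is corepresented by symmetric sequences. By the Yoneda lemma, the monad is an operad $\cQ_V$. Its definition does not use the orientation, and is natural in $V$.

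We have $\cQ_V(0)=G_0$. For $r\geq1$, Lemma~\ref{envelope} gives $\cQ_V(r)$ a finite increasing filtration with graded pieces
\[(\Sym^k\circ\Lie_N)(r)[\hbar]~,\qquad1\leq k\leq r~.\]
A product of $k$ Lie words in $r$ letters contains $r-k$ brackets, so the $k$th piece is a sum of copies of $G_{r-k}$. The complexes \eqref{homs} have no cohomology in degree $1$. Hence the filtration splits, and $\cQ_V(r)$ is $N$-pure.
\end{proof}

By the same Yoneda argument, the passage from the Hopf operad $\BD_m$ to $\cQ_V$ commutes with extension of scalars. Likewise, a natural functor over $\cV$ between categories of algebras comes from a unique map of operads.

\begin{theorem}\label{additivity}
For $N\geq2$ there is an equivalence
\[\Alg_{\EE_V}\bigl(\Alg_{\BD_m}(\cV)\bigr)\simeq\Alg_{\BD_{V\oplus\RR^m}}(\cV)~,\]
natural in $\cV$ and in $V\in\mathsf{BO}(d)$, which lifts Dunn additivity.
\end{theorem}
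\begin{proof}
The map \eqref{EtoBD} and Dunn additivity give a map $\sC_*(\EE_{V\oplus\RR^m})[\hbar]\to\cQ_V$, natural in $V$. It is an equivalence at $\hbar=1$, because \eqref{EtoBD} is. As $\cQ_V$ is $N$-pure, Lemma~\ref{pure} identifies it with $\BD_{V\oplus\RR^m}$, and identifies this map with the inclusion of the weight zero part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introadd}]
Only $d=1$, $m=0$ remains. Then $\cQ_V$ is free over $\Bbbk[\hbar]$, lies in degree $0$, and has weight zero part $\Ass$. So it is a suboperad of $\Ass[\hbar^{\pm1}]$. The weight zero part of $\cQ_V(2)|_{\hbar=0}$ is the trivial representation of $\Sigma_2$, so the commutator is divisible by $\hbar$ in $\cQ_V$. Thus $\BD_1\subset\cQ_V$. In each arity and weight, both have the dimension of $(\Com\circ\Lie_1)[\hbar]$, so they are equal.
\end{proof}

\begin{cor}\label{classicaladd}
Let $N\geq2$, and let $\cV$ be a $\Gr$-linear tensor category. There is an equivalence
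\[\Alg_{\EE_V}\bigl(\Alg_{\PP_m}(\cV)\bigr)\simeq\Alg_{\PP_N}(\cV)~,\]
natural in $\cV$ and in $V\in\BSO(d)$, which preserves underlying commutative algebras. For a scalar $c$ depending only on $d$ and $m$, it identifies the $\Lie_N$-structure given by Lemma~\ref{loops} with the one given by $c\{-,-\}$.
\end{cor}
\begin{proof}
Set $\hbar=0$ in Theorem~\ref{additivity}. The two forgetful functors give families of operad maps $\Com\to\PP_N$ and $\Lie_N\to\PP_N$ over $\BSO(d)$. By Lemma~\ref{pure}(2), the families are constant and the maps are strict. By weight, each sends the binary generator to a multiple of itself. For $\Com$ the multiple is $1$, because the unit is preserved.
\end{proof}

\section{Formality in Families}\label{sec.families}

In this section $N\geq2$, and we forget the weights on $\PP_N$ when comparing it with chains.

\begin{definition}
Let $\eta$ be an oriented vector bundle of rank $N$. A \emph{formality structure} on $\eta$ is an equivalence $\phi\colon\sC_*(\EE_\eta)\simeq\PP_N$ of local systems of operads, with constant target, which induces on homology the isomorphism given by the orientation.
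\end{definition}

By Lemma~\ref{pure}, this is the same as an equivalence $\BD_\eta\simeq\PP_N[\hbar]$ reducing to the identity of $\PP_N$. A framing of $\eta$ and a normalized formality equivalence for $\EE_N$ determine one.

\begin{lemma}\label{codimtwo}
For every oriented bundle $\eta'$, the bundle $\eta'\oplus\RR^2$ has a formality structure.
\end{lemma}
\begin{proof}
In rank zero this is \eqref{formality}. Otherwise take $m=2$ in Theorem~\ref{additivity}. By \eqref{formality}, the Hopf operad $\BD_2$ is obtained from its reduction by extension of scalars. The same then holds for $\cQ_V$, so that
\[\BD_{V\oplus\RR^2}\simeq\cQ_V\simeq(\cQ_V|_{\hbar=0})[\hbar]\simeq\PP_N[\hbar]\]
naturally in $V\in\BSO(N-2)$.
\end{proof}

\begin{prop}\label{families}
Let $\eta$ be an oriented bundle of rank $N$ on a CW complex $S$ of dimension at most $N$. If $e(\eta)=0$ in $H^N(S;\QQ)$, then $\eta$ has a formality structure.
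\end{prop}
\begin{proof}
Let $\mathsf{Aut}^1$ be the space of automorphisms of the operad $\PP_N$ in $\Mod_\Bbbk$ that induce the identity on homology. Chains on little disks define a map $\BSO(N)\to\sB\mathsf{Aut}^1$, and a formality structure is a nullhomotopy of its restriction to $S$. As $\BSO(N)$ is simply connected, the map lifts to the universal cover $T$ of $\sB\mathsf{Aut}^1$.

We claim that $T$ is a rational space. For $i\geq1$ we have $\pi_{i+1}T=\pi_i(\Map(\PP_N,\PP_N),\mathsf{id})$, and
\[\Map\bigl(S^i,\Map(\PP_N,\PP_N)\bigr)\simeq\Map\bigl(\PP_N,\PP_N^{S^i}\bigr)~.\]
Limits of operads are computed aritywise, so $\PP_N^{S^i}(r)\simeq\PP_N(r)\otimes\sC^*(S^i)$. A based self-map of $S^i$ of degree $k\neq0$ thus induces an automorphism of $\PP_N^{S^i}$ over $\PP_N$. So multiplication by $k$ is bijective on $\pi_{i+1}T$, as claimed.

We therefore obtain a map $\rho\colon\BSO(N)_\QQ\to T$. By Lemma~\ref{codimtwo} and homotopy lifting, it is null on $\BSO(N-2)$, and hence on $\BSO(N-2)_\QQ$. Recall that for $k\geq2$ the space $\BSO(k)_\QQ$ is a product of Eilenberg--MacLane spaces, with one factor for each Pontryagin class $p_i$, $1\leq i<k/2$, and one for the Euler class if $k$ is even. For $k\leq1$ it is a point.

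Suppose $N\neq4$. If $N\geq3$, the last of these Pontryagin classes for $\BSO(N)$ has degree $4(\lceil N/2\rceil-1)>N$, so it vanishes on $S$. If $N=2$ there is no such class. Define $S\to\BSO(N-2)_\QQ$ by the remaining Pontryagin classes of $\eta$ and by zero Euler class. The composite to $\BSO(N)_\QQ$ has the same characteristic classes as $\eta$, so it is homotopic to the classifying map. Hence $\rho$ is null on $S$.

Suppose $N=4$. Let $\iota\colon S^4_\QQ\to\BSO(4)_\QQ$ have $e=0$ and $p_1$ the fundamental class. The map $S^4_\QQ\to K(\QQ,4)$ is $7$-connected, so the classifying map of $\eta$ factors through $\iota$. It suffices to show that $\alpha=\rho\iota\in\pi_4T$ vanishes. The bundle $\cO(1)\oplus\RR^2$ on $\mathbb{CP}^2$ has $e=0$ and $p_1$ the fundamental class. It is therefore classified rationally by the collapse $\mathbb{CP}^2\to S^4$ followed by $\iota$. It comes from $\BSO(2)$, so $\alpha$ becomes null on $\mathbb{CP}^2$. By the Puppe sequence, $\alpha$ factors through the suspension $S^4\to S^3$ of the Hopf map, which has order two. Thus $2\alpha=0$, and $\alpha=0$.
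\end{proof}

\section{Quantizing Mapping Stacks}\label{sec.quant}

For any symmetric monoidal category $\cC$, there is a natural equivalence
\begin{equation}\label{disks}
\Alg_{\Disk_M}(\cC)\simeq\lim_{x\in M}\Alg_{\EE_{T_xM}}(\cC)~;
\end{equation}
see \cite{HA} Section~5.4.5 or \cite{FGK} Section~5. Factorization homology is a sifted colimit~\cite{AF}. It therefore commutes with symmetric monoidal functors that preserve sifted colimits. These include the functors on algebras induced by tensor functors, and restriction along maps of Hopf operads.

By \eqref{disks} and Corollary~\ref{classicaladd}, a local system $A$ of $\PP_N$-algebras on the oriented manifold $M$ is a $\Disk_M$-algebra in $\PP_m$-algebras. So $\int_MA$ is a $\PP_m$-algebra, whose underlying commutative algebra is $\colim_{x\in M}A_x$.

\begin{definition}
Let $\cA_X^\pi$ be the local system $x\mapsto\ev_x^*\cP_X$ of $\PP_N$-algebras determined by $\pi$. We define $\pi_M$ to be the $(n-d)$-shifted Poisson structure on $X^M$ that corresponds, by Theorems~\ref{formloc} and~\ref{fgk}, to the $\PP_m$-algebra $\int_M\cA_X^\pi$.
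\end{definition}

\begin{definition}
Let $\cV_Y[\hbar]$ be the category of $\Bbbk[\hbar]$-modules in $\cV_Y$. A \emph{$\BD_m$-quantization} of an $(m-1)$-shifted Poisson stack $Y$ is a $\BD_m$-algebra $Q$ in $\cV_Y[\hbar]$, together with an equivalence of $\PP_m$-algebras $Q|_{\hbar=0}\simeq\cP_Y$.
\end{definition}

\begin{prop}\label{construction}
A formality structure $\phi$ on $\xi$ determines, for every $(X,\pi)$, an object
\[\cA_X^{\pi,\hbar}\in\Alg_{\Disk_M}\bigl(\Alg_{\BD_m}(\cV_{X^M}[\hbar])\bigr)\]
such that $Q=\int_M\cA_X^{\pi,\hbar}$ is a $\BD_m$-quantization of $(X^M,\pi_M)$. If $\phi$ comes from a framing, the underlying $\EE_m$-algebra of $Q$ is the deformation of \cite{FGK} Section~7.
\end{prop}
\begin{proof}
Extension of scalars gives a local system $\cA_X^\pi[\hbar]$ of $\PP_N[\hbar]$-algebras. Restrict it along $\phi\colon\BD_\xi\simeq\PP_N[\hbar]$. By Theorem~\ref{additivity} and \eqref{disks}, the result is a $\Disk_M$-algebra $\cA_X^{\pi,\hbar}$ in $\BD_m$-algebras. Since $\phi$ reduces to the identity, the reduction of $\cA_X^{\pi,\hbar}$ is $\cA_X^\pi$ as a $\Disk_M$-algebra in $\PP_m$-algebras. Hence $Q|_{\hbar=0}\simeq\int_M\cA_X^\pi$.

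Now suppose $\phi$ comes from a framing. The underlying local system of $\EE_N$-algebras is then obtained from $\cA_X^\pi[\hbar]$ by multiplying the bracket by $\hbar$ and applying formality. This is the local system used in \cite{FGK}, and Theorem~\ref{additivity} lifts the Dunn equivalence used there.
\end{proof}

\begin{cor}\label{global}
The complex $Z^\hbar_\pi(M)=\Gamma(X^M_{\DR},|Q|)$ is an $\hbar$-complete $\BD_m$-algebra, with weights forgotten. Its reduction is the $\PP_m$-algebra $\Gamma(X^M,\cO_{X^M})$.
\end{cor}
\begin{proof}
Consider the functor
\[E\longmapsto\colim_p\Gamma\Bigl(X^M_{\DR},\prod_{i\geq-p}E_i\Bigr)\]
on $\cV_{X^M}$, where the product carries the total differential. It is exact, lax symmetric monoidal, and compatible with forgetting weights on $\Gr$. So it preserves $\BD_m$-algebras and commutes with reduction modulo $\hbar$. On objects of nonnegative weights, such as $Q$ and $\cP_{X^M}$, it agrees with $\Gamma(X^M_{\DR},|-|)$. The reduction is thus given by Theorem~\ref{formloc}(1). Finally, the tower $\cdots\xrightarrow{\hbar}Q\xrightarrow{\hbar}Q$ is eventually zero in each weight, and $\Gamma(X^M_{\DR},|-|)$ preserves limits. This gives completeness.
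\end{proof}

If $e(\xi)=0$, a formality structure exists by Proposition~\ref{families}. This proves all of Theorem~\ref{main} except the implication from (2) to (1).

\begin{example}[BF Theory]
Let $X=T^*[n]\sB\GG$ for an affine algebraic group $\GG$. For $n=4$, we obtain $\BD_1$-quantizations when $M$ is $\mathbb{CP}^2$ or a K3 surface, and $\BD_0$-quantizations when $M$ is the product of either with a circle. These manifolds have $p_1\neq0$, so none has a stable framing.
\fin\end{example}

\section{The Classical Limit}\label{sec.classical}

Let $A$ be a local system of $\PP_N$-algebras in a $\Gr$-linear tensor category $\cV$, and put $B=\int_MA$. The maps $A_x\to B$ assemble to a map $\lambda\colon\sC_*(M;A)\to B$. We first compute the bracket on the image of $\lambda$, and then deduce the bivector.

\subsection{Linear Observables}

\begin{lemma}\label{linear}
The map $\{\lambda-,\lambda-\}$ is homotopic to $\pm c$ times the composite
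\[\sC_*(M;A)^{\otimes2}\longrightarrow\sC_*(M;A\otimes A)[d]\xrightarrow{\{-,-\}}\sC_*(M;A)[1-m]\xrightarrow{\lambda}B[1-m]~,\]
where the first map is the intersection product and $c$ is the scalar of Corollary~\ref{classicaladd}.
\end{lemma}
\begin{proof}
Let $\fg$ be the local system of Lie algebras $A[N-1]$ with bracket $c\{-,-\}$. The lax symmetric monoidal functor $G$ of Lemma~\ref{envelope} sends $A$ to a $\Disk_M$-algebra $GA$ in $\Lie_m$-algebras. By Corollary~\ref{classicaladd} and \eqref{disks}, its shift $GA[m-1]$ is $O\mapsto\sC^*_c(O;\fg)$, since both restrict at $x$ to $\Omega^{T_xM}\fg_x$, naturally in $x$. Sifted colimits of Lie algebras are computed in $\cV$. So Poincar\'e duality identifies its factorization homology with $\sC_c^*(M;\fg)$, whose bracket is the cup product followed by the bracket of $\fg$.

The lax structure of $G$ now gives a map of Lie algebras
\[\sC_c^*(M;\fg)\simeq\int_MGA[m-1]\longrightarrow GB[m-1]~.\]
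On each disk it is the map $A_x\to B$. Its underlying map is therefore Poincar\'e duality followed by $\lambda$. The lemma says that this map preserves brackets.
\end{proof}

\begin{lemma}\label{constant}
We have $c=\pm1$.
\end{lemma}
\begin{proof}
It suffices to compute one example. Let $M$ be the framed torus and $W=M\times\RR^m$. Let $F$ be the free $\BD_N$-algebra on generators $u,v$ of weight and degree zero. Then $\int_MF$ is a $\BD_m$-algebra. Let $K\in\Fil$ be its summand that is linear in each of $u$ and $v$.

The object $K$ is a colimit of modules freely generated in weights $0$ and $-2$. Hence $K_0\simeq K|_{\hbar=1}$ and $K_{-2}\simeq(K|_{\hbar=0})_{-2}$, and there is a cofiber sequence
\[K_{-2}\xrightarrow{\ \hbar\ }K_0\longrightarrow(K|_{\hbar=0})_0~.\]
The second map is induced by the map from the free $\EE_N$-algebra on $u,v$ to $\Bbbk[u,v]$. By the computation of factorization homology of free algebras (\cite{AF} Section~5), it is $\sC_*(\Conf_2W)\to\sC_*(W^2)$. Therefore
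\[H_{N-1}(K_{-2})\cong H_N(W^2,\Conf_2W)\cong\Bbbk~,\]
where the last map is the intersection number with the diagonal. This description is natural for open subsets of $M$. Applying it to a disk around $x\in M$ shows that the class $\{u,v\}_x$ has intersection number $\pm1$, since $\hbar\{u,v\}$ is the fundamental class of $S^{N-1}$.

Let $u_M=[M]\otimes u$ and $v_x=[x]\otimes v$. Lemma~\ref{linear} gives $\{u_M,v_x\}=\pm c\{u,v\}_x$. We claim that $\{u_M,v_x\}$ is, up to sign, the relative cycle
\[Z=(M\times D^m)\times\{(x,0)\}\subset W^2~.\]
If $m\geq1$, then $\hbar\{u_M,v_x\}$ is the value of the $\EE_m$-operation $[S^{m-1}]$, which is $\pm\partial Z$. The boundary map $H_N(W^2,\Conf_2W)\to H_{N-1}(\Conf_2W)$ is injective, because $\Conf_2W\to W^2$ has a homotopy section. If $m=0$, the differential of $\BD_0$ says that $\pm\{u_M,v_x\}$ is the image of the product $u_Mv_x=[Z]\in H_N(W^2)$ under the connecting map. This proves the claim. As $Z$ meets the diagonal transversally in one point, $c=\pm1$.
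\end{proof}

\subsection{The Bivector}

Put $L_x=B\otimes_{A_x}\LL_{A_x}$, and let $\beta$ be the pairing on this local system of $B$-modules induced by the $\beta_{A_x}$. Since $B$ is the colimit of the commutative algebras $A_x$, we have $\LL_B\simeq\sC_*(M;L)$.

\begin{prop}\label{bivector}
There is a homotopy $\beta_B\simeq\pm\int_M\beta$ of $B$-linear pairings.
\end{prop}
\begin{proof}
We deform to the normal cone of the diagonal, where cotangent vectors become linear observables. Suppose the commutative algebra underlying a Poisson algebra $C$ has an augmentation. Then $\mathsf{cot}(C)=\one\otimes_C\LL_C$ inherits a pairing from $\beta_C$. This construction commutes with tensor functors, and $\mathsf{cot}$ preserves colimits of augmented commutative algebras.

Let $\cW=\Mod_B(\cV)$. Extension of scalars gives $\PP_N$-algebras $B\otimes A_x$ in $\cW$, augmented by multiplication, with factorization homology $B\otimes B$. Applying $\mathsf{cot}$ to these gives $(L_x,\beta)$ and $(\LL_B,\beta_B)$.

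Let $\cW^{\mathsf{fil}}$ be the category of objects of $\cW$ with a decreasing filtration. Write $E\langle p\rangle$ for the object with $F^q=E$ for $q\leq p$ and $F^q=0$ for $q>p$. Let $\Gr$ act with weight $2i$ also shifting the filtration by $\langle2i\rangle$, so that brackets lower the filtration by two. The underlying object and the associated graded are then $\Gr$-linear tensor functors.

For a free $\PP_N$-algebra $C$, give $C\otimes C$ the bracket of the second factor, and filter it by powers of the diagonal ideal $I$. The Leibniz rule gives $\{I^p,I^q\}\subset I^{p+q-2}$. As $C$ is a polynomial algebra, the associated graded is $\Sym_C(\LL_C)$, and the cotangent fiber along the diagonal is $\LL_C\langle1\rangle$. The bracket $\gr^1\otimes_C\gr^1\to\gr^0$ is $\beta_C$. All of this is strictly natural in $C$, so it extends to arbitrary $\PP_N$-algebras.

Apply this to $A_x$ and extend scalars along $A_x\to B$. We obtain a local system $\widetilde A$ of augmented $\PP_N$-algebras in $\cW^{\mathsf{fil}}$, the augmentation being commutative, with underlying object $B\otimes A$ and associated graded $\Sym(L)$. For $\widetilde B=\int_M\widetilde A$ we have $\mathsf{cot}(\widetilde B)\simeq\sC_*(M;L)\langle1\rangle$. Its pairing is a map
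\[\sC_*(M;L)^{\otimes2}\langle2\rangle\longrightarrow\one[1-m]\langle2\rangle~.\]
The functor $E\mapsto E\langle2\rangle$ is fully faithful, so the underlying map of this pairing agrees with its associated graded. The underlying map is $\beta_B$. The associated graded is the restriction to $\sC_*(M;L)$ of the bracket of
\[\gr\widetilde B\simeq\int_M\Sym(L)\simeq\Sym\bigl(\sC_*(M;L)\bigr)~.\]
By Lemmas~\ref{linear} and~\ref{constant} applied to $\Sym(L)$, this is $\pm\int_M\beta$.
\end{proof}

Taking $A=\cA_X^\pi$ and using Theorem~\ref{formloc}(2) and (3), we obtain the following.

\begin{cor}\label{piM}
For every oriented $M$, the bivector of $\pi_M$ is $\pm\int_M\ev^*\beta_\pi$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{conjecture}]
The bivectors agree by Lemma~\ref{aksz} and Corollary~\ref{piM}. A bracket is the composite of its bivector with the universal derivation. So the two brackets on $\cP_{X^M}$ are homotopic as maps in $\cV_{X^M}$, and the same follows for global sections.

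Let $M\times\RR^m$ be framed. By Proposition~\ref{construction}, the deformation of \cite{FGK} is the restriction along \eqref{EtoBD} of a $\BD_m$-quantization of $\pi_M$. For $m\geq1$, its semiclassical bracket is the first order term of the operation $[S^{m-1}]$, which acts by $\hbar\{-,-\}$. On cohomology it is therefore $\hbar\{-,-\}_{\pi_M}=\hbar\{-,-\}_{\pi_{\AKSZ}}$. For $m\geq2$, where \cite{FGK} Definition~3.5 applies, this is the condition required there. For $m=1$ it is the same condition on the commutator. For $m=0$ the corresponding statement is \eqref{bv} below.
\end{proof}

\section{The Euler Class Obstruction}\label{sec.euler}

Let $Q$ be a $\BD_0$-algebra in graded mixed $\Bbbk[\hbar]$-modules, with reduction $P$. Write $H^*$ for cohomology with respect to the internal differential. The connecting map of $P\xrightarrow{\hbar}Q/\hbar^2\to P$ induces
\[\Delta\colon H^*(P_k)\longrightarrow H^{*+1}(P_{k-2})~,\]
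the first differential of the $\hbar$-adic spectral sequence. It comes from a map of graded mixed complexes, so it commutes up to sign with the mixed differential $\epsilon$. This connecting map is natural in the $\Bbbk[\hbar]$-module and is a derivation for tensor products. For the module $\BD_0(2)$, it sends the product to the bracket. The action map $\BD_0(2)\otimes Q\otimes Q\to Q$ therefore gives
\begin{equation}\label{bv}
\Delta(ab)=\Delta(a)b\pm a\Delta(b)\pm\{a,b\}~.
\end{equation}

For a $\Bbbk$-point $y$ of $Y$, put $T_y=H^*(\TT_{Y,y})$, and write its Lie bracket as a map $\ell\colon\Sym^2T_y\to T_y[1]$. The bivector of a Poisson structure of odd shift is graded symmetric, so it gives an element $\beta_y\in\Sym^2T_y$.

\begin{lemma}\label{obstruction}
If a $(-1)$-shifted Poisson stack $Y$ has a $\BD_0$-quantization, then $\ell(\beta_y)=0$ at every $\Bbbk$-point $y$.
\end{lemma}
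\begin{proof}
Evaluate the quantization at $y$, so that $P=\cP_Y(y)$. Since $P_{-1}=0$, the operator $\Delta$ vanishes on $H^*(P_1)=T_y^\vee$. By \eqref{bv}, its restriction to $H^*(P_2)=\Sym^2T_y^\vee$ is contraction with $\beta_y$. By Theorem~\ref{formloc}(1), the map $\epsilon\colon H^*(P_1)\to H^*(P_2)$ is dual to $\ell$. Thus $\Delta\epsilon$ on $T_y^\vee$ is a nonzero multiple of evaluation at $\ell(\beta_y)$. But $\Delta\epsilon=\pm\epsilon\Delta=0$ there.
\end{proof}

\begin{prop}\label{counterexample}
Let $d=n+1$, and suppose $e(TM)\neq0$ in $H^d(M;\QQ)$. Let $\GG=\GG_m\ltimes\GG_a$ be the affine group of the line, and give $X=T^*[n]\sB\GG$ the Poisson structure inverse to its canonical symplectic form~\cite{Cal}. Then no $(-1)$-shifted Poisson structure on $X^M$ with the bivector of $\pi_M$ admits a $\BD_0$-quantization.
\end{prop}
\begin{proof}
The hypothesis forces $d$ to be even, so $n$ is odd. Let $o$ be the base point of the zero section, and let $\fg$ be the Lie algebra of $\GG$. The tangent Lie algebra at $o$ is $\fg\ltimes\fg^\vee[n-2]$, with the coadjoint action. In dual bases, $\beta_o$ is a nonzero multiple of $\sum_ie_i\cdot e^i$. So $\ell(\beta_o)$ is a nonzero multiple of the functional
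\[z\longmapsto\sum_i(\mathsf{ad}^*_{e_i}e^i)(z)=\sum_ie^i([z,e_i])=\mathsf{tr}(\mathsf{ad}_z)~.\]
This functional is nonzero on the Lie algebra of $\GG_m\subset\GG$.

Let $y\in X^M$ be the constant map at $o$. Tangent Lie algebras commute with finite limits, so $T_y=H^*(M)\otimes T_o$, with bracket the tensor product of the cup product and $\ell$. By Corollary~\ref{piM}, we have $\beta_y=\pm\delta\otimes\beta_o$, where $\delta\in H^d(M\times M)$ is the image of the Thom class of the diagonal. The cup product sends $\delta$ to its restriction to the diagonal, which is $e(TM)$. Hence
\[\ell(\beta_y)=\pm\,e(TM)\otimes\ell(\beta_o)\neq0~,\]
and Lemma~\ref{obstruction} applies.
\end{proof}

Proposition~\ref{counterexample} shows that (2) implies (1) in Theorem~\ref{main}, and completes its proof.

\end{document}
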